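\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\strip}{[\varphi_{W'},\varphi]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of generalized heredity for $\cB$-free systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $\cB\subseteq\N$ determines a rotation on a compact group $H$ and a closed window $W\subseteq H$, and coding orbits by $W$ generates a subshift $X_\varphi$. Keller proved that $X_\varphi$ contains every sequence lying between the codings of one orbit by $\overline{\inn(W)}$ and by $W$. We give a self-contained proof of about one page. A single symbol is erased by setting the $p$-adic components of a point equal to zero for all large primes $p$, and this step can be repeated in the closure of the graph of the coding map. The only number theory needed is the Chinese Remainder Theorem, and $\cB$ need not be primitive. An example shows that $\overline{\inn(W)}$ cannot be replaced by $\inn(W)$.
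\end{abstract}

\section{Introduction and results}

Let $\cB$ be a non-empty subset of $\N=\{1,2,\dots\}$. It splits the integers into the \emph{multiples} of $\cB$ and the \emph{$\cB$-free numbers},
\[
\cM_\cB:=\bigcup_{b\in\cB}b\Z
\qquad\text{and}\qquad
\cF_\cB:=\Z\setminus\cM_\cB .
\]
The number theory of these sets is the subject of \cite{Hall}. Following Sarnak's treatment of the square-free numbers \cite{Sarnak}, they are also studied through the subshift $X_\eta\subseteq\{0,1\}^\Z$ generated by $\eta:=1_{\cF_\cB}$, see in particular \cite{DKKL,KKL}.

\subsection{Background and main result}

A subshift $X\subseteq\{0,1\}^\Z$ is \emph{hereditary} if $x\in X$ and $y\leqslant x$ (coordinatewise) imply $y\in X$. For sets $\cB$ with an infinite pairwise co-prime subset, heredity of $X_\eta$ was established under additional density assumptions in \cite[Thm.~D]{DKKL} and \cite[Thm.~3]{Keller-taut}. Keller \cite{Keller} found a form of heredity which needs neither co-primality nor a density assumption. It concerns a possibly larger subshift, and we state it in the notation of \cite{KKL,Keller}.

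\begin{itemize}
\item $H$ is the closure of the image of $\Delta:\Z\to\prod_{b\in\cB}\Z/b\Z$, $\Delta(n):=(n\bmod b)_{b\in\cB}$. It is a compact metrizable group.
\item The \emph{window} is the closed set $W:=\{h\in H: h_b\neq0\text{ for all }b\in\cB\}$, and $W':=\overline{\inn(W)}\subseteq W$.
\item Each $A\subseteq H$ gives a coding map $\varphi_A:H\to\{0,1\}^\Z$, $\varphi_A(h)_j:=1_A(h+\Delta(j))$. We abbreviate $\varphi:=\varphi_W$.
\item $X_\varphi:=\overline{\varphi(H)}$. This subshift contains $X_\eta$, since $\eta=\varphi(\Delta(0))$.
\item $\strip$ is the set of all $x\in\{0,1\}^\Z$ such that $\varphi_{W'}(h)\leqslant x\leqslant\varphi(h)$ for some $h\in H$.
\end{itemize}

\begin{theorem}[{Keller \cite[Thm.~1]{Keller}}]\label{theo:main}
For every non-empty $\cB\subseteq\N$,
\[
\varphi(H)\subseteq\strip\subseteq X_\varphi ,
\qquad\text{and hence}\qquad
X_\varphi=\overline{\strip}.
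\]
\end{theorem}

In \cite{Keller} this is stated for \emph{primitive} sets, in which no element divides another one. Our contribution is the short proof in Subsections~\ref{subsec:lemma} and~\ref{subsec:main}. It does not use primitivity, nor any result about $\cB$-free systems.

Dymek, Ku{\l}aga-Przymus and Sell build on the theorem in their work on invariant measures \cite[Prop.~2.1]{DKS}. One of its consequences, the description of the unique minimal subset of $X_\eta$, was proved differently and extended to number fields by Dymek, Kasjan and Ku{\l}aga-Przymus \cite{DKK}. For the theorem itself, the proof in \cite{Keller} is the only earlier one that we know.

\begin{corollary}[{\cite[Cor.~1]{Keller}}]
If $\inn(W)=\emptyset$, then $X_\varphi$ is hereditary.
\end{corollary}

\begin{proof}
Let $y\leqslant x=\lim_k\varphi(h_k)$. Since $\varphi_{W'}=0$, the coordinatewise products $y\cdot\varphi(h_k)$ lie in $\strip\subseteq X_\varphi$, and they converge to $y$.
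\end{proof}

\begin{remark}
The set $\cB$ is \emph{taut} if the removal of any one of its elements decreases the lower density of $\cM_\cB$. Taut sets satisfy $X_\eta=X_\varphi$ by \cite[Thm.~4]{Keller-taut}, so for them Theorem~\ref{theo:main} describes $X_\eta$, as in \cite[Cor.~2]{Keller}. That identity is a separate result, which we neither reprove nor need.
\end{remark}

\subsection{Erasing symbols}

For $i\in\Z$ let $E_i:\{0,1\}^\Z\to\{0,1\}^\Z$ be the continuous map that sets coordinate $i$ to $0$ and leaves all other coordinates unchanged. As in the work of Keller and Richard \cite{KR}, we consider the closure of the graph of $\varphi$,
\[
\cG:=\overline{\{(h,\varphi(h)):h\in H\}}\subseteq H\times X_\varphi .
\]
All the arithmetic of the proof is in the following lemma.

\begin{lemma}\label{lemma:erase}
Let $h\in H$ and $i\in\Z$. If $h+\Delta(i)\notin\inn(W)$, then $(h,E_i\varphi(h))\in\cG$.
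\end{lemma}

Repeated use of the lemma yields Keller's fibrewise refinement of Theorem~\ref{theo:main}.

\begin{proposition}[{\cite[Prop.~2]{Keller}}]\label{prop:fibre}
Let $h\in H$ and $x\in\{0,1\}^\Z$. If $\varphi_{W'}(h)\leqslant x\leqslant\varphi(h)$, then $(h,x)\in\cG$.
\end{proposition}

The lemma involves $\inn(W)$, whereas the proposition involves its closure $W'$. This difference cannot be avoided, because two symbols that can be erased separately need not be erasable together. An example, given in Subsection~\ref{subsec:example}, proves the following.

\begin{proposition}\label{prop:example}
There are a primitive set $\cB$ and a point $h\in H$ such that $\varphi_{\inn(W)}(h)\notin X_\varphi$.
\end{proposition}

\section{Proofs}

From \cite[Sec.~5]{DKKL} and \cite{Keller} we take the idea of separating small primes from large ones, together with the observation that a large prime divides at most one entry of a short block of consecutive integers. Our argument departs from that of \cite{Keller} in two places.
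\begin{itemize}
\item[-] In \cite[Lemmas~1--4]{Keller} the set $W'$ is described arithmetically, by means of an auxiliary set $\cB^*$, results from \cite{KKL} and Dirichlet's theorem on primes in progressions. We use only that $W'$ is closed and lies between $\inn(W)$ and $W$.
\item[-] In \cite[Lemmas~5--7]{Keller} all the required zeros of a block are created at once, and an induction with a compactness argument then keeps the remaining large primes away from the block. We create only one zero at a time, so we can send \emph{all} large primes to its position. This single choice erases the symbol and protects the others. (Assigning the residue $0$ to a whole range of primes is an old device, familiar from the Erd\H{o}s--Rankin construction of long gaps between primes.)
\end{itemize}

\subsection{Proof of Lemma~\ref{lemma:erase}}\label{subsec:lemma}

We work in the compact ring $\Zhat=\prod_p\Z_p$, the product of the rings of $p$-adic integers over all primes $p$, with $\Z$ embedded diagonally. The following facts are standard.
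\begin{itemize}
\item The subgroups $m\Zhat$ $(m\in\N)$ are open and closed, and they form a neighbourhood basis of $0$. By the Chinese Remainder Theorem, $\Z$ is dense in $\Zhat$ and $\Zhat/m\Zhat=\Z/m\Z$.
\item For $z\in\Zhat$ let $v_p(z)\in\{0,1,\dots,\infty\}$ be the $p$-adic valuation of the component $z_p$. Then $m\mid z$, i.e.\ $z\in m\Zhat$, if and only if $v_p(m)\leqslant v_p(z)$ for all $p$.
\item The map $\pi(z):=(z\bmod b)_{b\in\cB}$ is a continuous homomorphism extending $\Delta$, so $\pi(\Zhat)=H$. It is open as a map onto $H$, because each $\pi(m\Zhat)$ is a closed subgroup of finite index in $H$.
\end{itemize}
By the definition of $W$, for $z\in\Zhat$ and $j\in\Z$,
\begin{equation}\label{eq:coding}
\varphi(\pi(z))_j=0
\quad\Longleftrightarrow\quad
b\mid z+j\ \text{ for some }b\in\cB .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:erase}]
Since $\varphi(g+\Delta(i))_j=\varphi(g)_{i+j}$ for all $g\in H$, we may assume that $i=0$. Write $h=\pi(z)$, and for $n\in\N$ define $z^{(n)}\in\Zhat$ by
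\[
z^{(n)}_p:=
\begin{cases}
z_p&\text{if }p\leqslant n,\\
0&\text{if }p>n.
\end{cases}
\]
Then $h_n:=\pi(z^{(n)})$ converges to $h$. We check, coordinate by coordinate, that $\varphi(h_n)$ converges to $E_0\varphi(h)$.

\medskip\noindent
\textbf{Coordinate $0$.}\quad Consider
\[
V_n:=\{y\in\Zhat: v_p(y)\leqslant v_p(z^{(n)})\text{ for all }p\}.
\]
The condition at $p$ is void if $z^{(n)}_p=0$. For each of the finitely many other primes it says that $p^{v_p(z)+1}\nmid y$. So $V_n$ is open, and it contains $z$. Thus $\pi(V_n)$ is a neighbourhood of $h$, and since $h\notin\inn(W)$, it is not contained in $W$. Hence some $b\in\cB$ divides some $y\in V_n$. By the definition of $V_n$, this $b$ also divides $z^{(n)}$. Therefore $\varphi(h_n)_0=0$ for all $n$.

\medskip\noindent
\textbf{Coordinates $j\neq0$.}\quad Let $n\geqslant|j|$. For $p\leqslant n$ the $p$-component of $z^{(n)}+j$ equals that of $z+j$. For $p>n$ it equals $j$, which is not divisible by $p$. So, for every $b\in\cB$,
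\[
b\mid z^{(n)}+j
\quad\Longleftrightarrow\quad
b\mid z+j\ \text{ and $b$ has no prime factor larger than $n$}.
\]
Now use \eqref{eq:coding}. If $\varphi(h)_j=1$, then $\varphi(h_n)_j=1$. If $\varphi(h)_j=0$, then some $b\in\cB$ divides $z+j$, and $\varphi(h_n)_j=0$ as soon as $n\geqslant\max\{|j|,b\}$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:fibre} and Theorem~\ref{theo:main}}\label{subsec:main}

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
We first show that
\begin{equation}\label{eq:iterate}
(h,w)\in\cG\ \text{ and }\ h+\Delta(i)\notin W'
\quad\Longrightarrow\quad
(h,E_iw)\in\cG .
\end{equation}
Choose $g_k\in H$ with $(g_k,\varphi(g_k))\to(h,w)$. As $W'$ is closed, $g_k+\Delta(i)\notin W'$ for all large $k$. For these $k$, Lemma~\ref{lemma:erase} gives $(g_k,E_i\varphi(g_k))\in\cG$. Letting $k\to\infty$ proves \eqref{eq:iterate}.

Let $I:=\{i\in\Z:x_i\neq\varphi(h)_i\}$. For $i\in I$ we have $\varphi_{W'}(h)_i\leqslant x_i=0$, that is, $h+\Delta(i)\notin W'$. Start from $(h,\varphi(h))\in\cG$ and apply \eqref{eq:iterate} once for each $i\in I\cap[-N,N]$. This gives a point $(h,x^{(N)})\in\cG$ such that $x^{(N)}$ agrees with $x$ on $[-N,N]$. Letting $N\to\infty$, we obtain $(h,x)\in\cG$.
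\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The first inclusion holds because $W'\subseteq W$. The second follows from Proposition~\ref{prop:fibre}, since $\cG\subseteq H\times X_\varphi$. Taking closures gives $X_\varphi=\overline{\strip}$.
\end{proof}

\begin{remark}
The same proof applies when $\Z$ is replaced by the ring of integers $\cO$ of a number field and $\cB$ by a non-empty family of non-zero ideals. One uses the product of the completions $\cO_{\mathfrak p}$ in place of $\Zhat$, and finite sets exhausting $\cO$ in place of the intervals $[-N,N]$. Wherever $p$, $b$ or $|j|$ is compared with $n$, one takes the norm of the corresponding ideal.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:example}}\label{subsec:example}

Take pairwise distinct primes $p_1,q_1,p_2,q_2,\dots$, and let $\cB$ consist of the numbers
\[
b_k:=p_1\cdots p_k\,q_k
\qquad\text{and}\qquad
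c_k:=q_1\cdots q_k\,p_k
\qquad(k\geqslant2).
\]
This set is primitive. Indeed, $q_k\nmid b_\ell$ for $\ell\neq k$ and $p_1p_2\nmid c_\ell$ for all $\ell$, so $b_k$ divides no other element of $\cB$. By symmetry the same holds for $c_k$.

Any two elements of $\cB$ have a common prime factor. All $b_k$ share $p_1$, and all $c_\ell$ share $q_1$. The numbers $b_k$ and $c_\ell$ share $q_k$ if $k\leqslant\ell$, and $p_\ell$ if $k>\ell$. No prime divides both $y$ and $y+1$ in $\Zhat$, so by \eqref{eq:coding} the block $00$ occurs in no element of $\varphi(H)$, and hence in no element of $X_\varphi$.

Choose $z\in\Zhat$ with $z_{p_k}=0$ and $z_{q_k}=-1$ for all $k\geqslant1$, and let $h:=\pi(z)$. Changing the single component $z_{q_k}$ to $0$ gives a multiple of $b_k$. Changing instead the single component $z_{p_k}$ to $-1$ gives a point $y$ with $c_k\mid y+1$. As $k\to\infty$, both modified points converge to $z$. So neither $h$ nor $h+\Delta(1)$ lies in $\inn(W)$. Thus $\varphi_{\inn(W)}(h)$ contains the block $00$ and does not belong to $X_\varphi$. \qed

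\begin{thebibliography}{9}

\bibitem{DKK}
A.~Dymek, S.~Kasjan and J.~Ku{\l}aga-Przymus,
\emph{Minimality of $\mathfrak B$-free systems in number fields},
arXiv:2207.05396.

\bibitem{DKKL}
A.~Dymek, S.~Kasjan, J.~Ku{\l}aga-Przymus and M.~Lema\'nczyk,
\emph{$\cB$-free sets and dynamics},
Trans. Amer. Math. Soc. 370 (2018); arXiv:1509.08010.

\bibitem{DKS}
A.~Dymek, J.~Ku{\l}aga-Przymus and D.~Sell,
\emph{Invariant measures for $\cB$-free systems revisited},
arXiv:2307.02134.

\bibitem{Hall}
R.~R.~Hall,
\emph{Sets of Multiples},
Cambridge Tracts in Mathematics 118, Cambridge University Press, 1996.

\bibitem{KKL}
S.~Kasjan, G.~Keller and M.~Lema\'nczyk,
\emph{Dynamics of $\cB$-free sets: a view through the window},
Int. Math. Res. Not. (2019); arXiv:1702.02375.

\bibitem{Keller-taut}
G.~Keller,
\emph{Tautness for sets of multiples and applications to $\cB$-free dynamics},
Studia Math. 247 (2019); arXiv:1802.08309.

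\bibitem{Keller}
G.~Keller,
\emph{Generalized heredity in $\cB$-free systems},
Stoch. Dyn. 21 (2021), no.~3, 2140008; arXiv:1704.04079.
Statements are cited with the numbering of the arXiv version.

\bibitem{KR}
G.~Keller and C.~Richard,
\emph{Dynamics on the graph of the torus parametrisation},
Ergodic Theory Dynam. Systems 38 (2018); arXiv:1511.06137.

\bibitem{Sarnak}
P.~Sarnak,
\emph{Three lectures on the M\"obius function, randomness and dynamics},
lecture notes, Institute for Advanced Study.

\end{thebibliography}

\end{document}
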